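\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage[linesnumbered,lined,boxed,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\SetKwInOut{Parameters}{Parameters}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\EFX}{\textup{EFX}}
\newcommand{\EF}{\textup{EF}}

\begin{document}

\title{Nearly Envy-Free Lotteries over Approximately EFX Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lottery over allocations of indivisible goods should be fair both before and after it is drawn. For subadditive valuations, there is always a lottery that is $\frac12$-envy-free in expectation and whose outcomes are $\frac12$-envy-free up to any good ($\frac12$-\EFX{}). It has been open whether the first factor can be improved while the second remains a positive constant, even for additive valuations. We show that it can be brought arbitrarily close to one. For any number of subadditive agents and any $\beta\in(0,\frac12]$, there is a lottery over complete $\beta$-\EFX{} allocations that is $\frac{1}{1+\beta}$-envy-free in expectation. In particular, $\frac12$-\EFX{} is compatible with an ex-ante factor of $\frac23$. We also prove that $\frac12$-\EFX{} is compatible with \emph{exact} proportionality in expectation. Finally, exact envy-freeness in expectation can be achieved by a lottery in which every outcome is $\frac14$-\EFX{} for all agents but at most one.
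\end{abstract}

\section{Introduction}

Indivisible goods can be divided without envy \emph{ex ante} by giving all of them to a random agent, but the outcome is then as unequal as it can be. A deterministic rule can limit envy \emph{ex post}, but it must favor somebody whenever two agents want the same good. The \emph{best-of-both-worlds} approach asks for a lottery that is fair in both senses. For additive valuations, ex-ante envy-freeness is compatible with ex-post envy-freeness up to one good, or \EF{}1~\citep{AFSV24}.

Much less is known when the ex-post requirement is \emph{envy-freeness up to any good}, or \EFX{}~\citep{CKM+19}. Exact \EFX{} allocations can fail to exist beyond additive valuations~\citep{AMM+26}, so the natural target is a constant approximation. For subadditive valuations, $\frac12$-\EFX{} allocations always exist~\citep{PR20}, and \citet{FMNP24} found a lottery over such allocations that is ex-ante $\frac12$-envy-free. To our knowledge, no ex-ante factor above $\frac12$ has been obtained together with \emph{any} constant approximation of \EFX{} for an arbitrary number of agents, even with additive valuations. The same is true of the weaker ex-ante benchmark of proportionality. This leaves a basic question open: how much ex-ante fairness must be given up for a constant approximation of \EFX{}?

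Our answer resembles a construction of \citet{HSVX21}. Under lexicographic preferences, they construct \EFX{} allocations in two phases. The first gives each agent a single good that she prefers to what remains. The second hands the remainder to agents whom nobody envies. Envied bundles thus stay minimal, and the choice among the unenvied agents is unconstrained. We make a similar choice under subadditive valuations and use it to balance expected envy. Minimal bundles take the place of single goods, and fictitious prices identify the unenvied bundles. The entire remainder then joins one unenvied bundle, drawn from a carefully chosen distribution.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=13cm,y=6cm]
\footnotesize
\fill[gray!20] (0,0.4) -- plot[domain=0:0.5,samples=30] (\x,{1/(1+\x)}) -- (0.5,0.4) -- cycle;
\fill[gray!50] (0,0.4) rectangle (0.5,0.5);
\draw[-latex] (0,0.4) -- (0.58,0.4) node[right] {ex-post \EFX{} factor};
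\draw[-latex] (0,0.4) -- (0,1.08) node[above] {ex-ante \EF{} factor};
\draw[thick] plot[domain=0:0.5,samples=30] (\x,{1/(1+\x)});
\node[left] at (0,1) {$1$};
\node[left] at (0,0.667) {$2/3$};
\node[left] at (0,0.5) {$1/2$};
\node[below] at (0,0.4) {$0$};
\node[below] at (0.5,0.4) {$1/2$};
\node[circle,fill,inner sep=1.5pt,label=right:{\citet{FMNP24}}] at (0.5,0.5) {};
\node[circle,fill,inner sep=1.5pt] at (0.5,0.667) {};
\node[above right] at (0.25,0.81) {Theorem~\ref{thm:main}};
\end{tikzpicture}
\caption{Guarantees for complete allocations among any number of subadditive agents. The dark region was known before.}
\label{fig:summary}
\end{figure}

\paragraph{Our Contributions.}
All of our results hold for any number of agents with monotone subadditive valuations, and every outcome allocates every good. Figure~\ref{fig:summary} shows the main trade-off.

\begin{itemize}
\item \textbf{Proportionality + $\frac12$-\EFX{}}: There is a lottery over $\frac12$-\EFX{} allocations that is exactly proportional ex ante, and also ex-ante $\frac12$-envy-free (Theorem~\ref{thm:prop}). Thus ex-ante proportionality costs nothing relative to the deterministic guarantee of \citet{PR20}.

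\item \textbf{Near envy-freeness + constant-factor \EFX{}}: For every $\beta\in(0,\frac12]$, there is a lottery over $\beta$-\EFX{} allocations that is ex-ante $\frac1{1+\beta}$-envy-free (Theorem~\ref{thm:main}). Hence \emph{every} ex-ante factor below one is compatible with an \EFX{} factor that does not depend on the instance. At $\beta=\frac12$, the ex-ante factor improves from $\frac12$ to $\frac23$.

\item \textbf{Exact envy-freeness + \EFX{} for all but one agent}: There is an exactly envy-free lottery in which every outcome is $\frac14$-\EFX{} for all agents but at most one. For each $\gamma\le\frac14$, its outcome is $\gamma$-\EFX{} for everybody with probability at least $1-2\gamma$ (Theorem~\ref{thm:exact}).
\end{itemize}

We do not settle the endpoint of the trade-off, namely exact ex-ante envy-freeness with a constant \EFX{} factor for every agent in every outcome. Also, our results concern existence. Unlike the algorithm of \citet{FMNP24}, they come with neither a polynomial running time nor exact \EF{}1.

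\paragraph{Related Work.}
Besides the result of \citet{FMNP24}, the closest guarantees are those of \citet{KPV+25}. For monotone valuations, they combine ex-ante $\frac12$-envy-freeness with ex-post \EFX{}, leaving an unenvied set of goods unallocated. For subadditive valuations, they leave fewer goods unallocated than there are agents and obtain ex-ante $\frac12$-proportionality. For lexicographic preferences, they use the structure found by \citet{HSVX21} to reach an ex-ante factor of $\frac9{10}$ with ex-post \EFX{} and Pareto optimality.

Exact ex-ante envy-freeness and ex-post \EFX{} are compatible in some special cases, including two additive agents~\citep{BLL+24,A26} and binary chores~\citep{LWZ26}. For additive goods, exact ex-ante guarantees have also been combined with a constant fraction of the maximin share ex post~\citep{BEF22,MTW26}. Without any ex-ante requirement, $\frac1{\sqrt2}$-\EFX{} allocations exist for additive valuations~\citep{V26}. For subadditive valuations, \citet{AMM+26} list improving the factor $\frac12$ for more than three agents as open.

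Our proofs use several known ideas. \citet{PV26} reduce the existence of envy-free lotteries to the existence of allocations whose envy can be removed by payments~\citep{HS19}. They also give a lexicographic instance in which no \EFX{} allocation has this property. Proposition~\ref{prop:reduction} is a version of that reduction, which is related in spirit to the reweighting argument of \citet{CT21}. The use of minimal envied subsets in Proposition~\ref{prop:stable} comes from \citet{CKMS21}. Proposition~\ref{prop:shares} adapts the perturbation lemma of \citet{ADG91}, and spreading a divisible resource over unenvied bundles is also the approach of \citet{BLL+21}. Our contribution is the way in which the leftover goods are placed, together with its ex-post analysis.

\section{Preliminaries}

\paragraph{Model} An instance consists of agents $N=\{1,\dots,n\}$ with $n\ge2$, a finite set $M$ of goods, and valuations $v_i:2^M\to\R_{\ge0}$ with $v_i(\emptyset)=0$. Each valuation is \emph{monotone} and \emph{subadditive}: for all $S,T\subseteq M$,
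\[
v_i(S)\le v_i(S\cup T)\le v_i(S)+v_i(T).
\]
For $x\in\R$, we write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$.

\paragraph{Allocations and lotteries} An \emph{allocation} $A=(A_1,\dots,A_n)$ is a tuple of disjoint subsets of $M$. It is \emph{complete} if their union is $M$. A \emph{lottery} is a probability distribution over complete allocations. We identify a complete allocation with the lottery that selects it surely.

\paragraph{Ex-post fairness} An allocation $A$ is \emph{$\beta$-\EFX{} for agent $i$} if $v_i(A_i)\ge\beta\, v_i(A_j\setminus\{g\})$ for every $j\in N$ and every $g\in A_j$. It is \emph{$\beta$-\EFX{}} if this holds for all agents. A lottery is \emph{ex-post $\beta$-\EFX{}} if every allocation in its support is $\beta$-\EFX{}.

\paragraph{Ex-ante fairness} A lottery is \emph{ex-ante $\alpha$-envy-free} ($\alpha$-\EF{}) if $\E[v_i(A_i)]\ge\alpha\,\E[v_i(A_j)]$ for all $i\ne j$. We omit $\alpha$ when it equals one. A lottery is \emph{ex-ante proportional} if $\E[v_i(A_i)]\ge v_i(M)/n$ for all $i$.

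\paragraph{Prices} Given $p\in\R^n$, a lottery is \emph{$\alpha$-\EF{} at prices $p$} if
\begin{equation}\label{eq:pricedEF}
\E[v_i(A_i)]-p_i\ \ge\ \alpha\,\E[v_i(A_j)]-p_j\qquad\text{for all } i\ne j.
\end{equation}
It is \emph{proportional at prices $p$} if
\begin{equation}\label{eq:pricedPROP}
\E[v_i(A_i)]-p_i\ \ge\ \frac1n\Big(v_i(M)-\sum_{j\in N}p_j\Big)\qquad\text{for all } i.
\end{equation}
Prices appear only in the proofs. Our theorems involve no payments.

\paragraph{Scaling} For $w\in\R^n_{>0}$, the \emph{$w$-scaled instance} has valuations $w_iv_i$. Scaling preserves monotonicity and subadditivity. It also does not change whether an allocation is $\beta$-\EFX{} for a given agent.

\section{Prices and Unenvied Bundles}

We begin by showing that it suffices to achieve ex-ante fairness with prices, provided that we can do so under every scaling.

\begin{prop}\label{prop:reduction}
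Let $\cL$ be a compact convex set of lotteries, and let $\alpha\in(0,1]$. Suppose that for every $w\in\R^n_{>0}$, some lottery in $\cL$ is $\alpha$-\EF{} at some prices in the $w$-scaled instance. Then $\cL$ contains an ex-ante $\alpha$-\EF{} lottery. If the lotteries in the hypothesis are also proportional at the same prices, then $\cL$ contains a lottery that is ex-ante $\alpha$-\EF{} and ex-ante proportional.
\end{prop}

\begin{proof}
We prove the second statement. For the first, set $\mu=0$ below and ignore the functions $r_i$. For $L\in\cL$ and $i\neq j$, define the affine functions
\[
e_{ij}(L)=\E_L[v_i(A_i)]-\alpha\,\E_L[v_i(A_j)]\qquad\text{and}\qquad r_i(L)=\E_L[v_i(A_i)]-v_i(M)/n.
\]
Suppose that no $L\in\cL$ makes all of them nonnegative. The image of $\cL$ under these functions is then a compact convex set disjoint from the nonnegative orthant. Strict separation gives $\lambda_{ij},\mu_i\ge0$ such that
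\begin{equation}\label{eq:separation}
\sum_{i\ne j}\lambda_{ij}e_{ij}(L)+\sum_i\mu_ir_i(L)<0\qquad\text{for all }L\in\cL.
\end{equation}
By compactness, we can increase the $\lambda_{ij}$ slightly and assume that they are all positive.

Consider the continuous-time Markov chain on $N$ with rates $c_{ij}=\lambda_{ij}+\mu_i/n$ for $i\ne j$. It is irreducible, so it has a positive stationary distribution $\pi$. That is,
\[
\pi_i\sum_{j\ne i}c_{ij}=\sum_{j\ne i}\pi_jc_{ji}\qquad\text{for all }i.
\]
Apply the hypothesis with $w_i=1/\pi_i$ to obtain a lottery $L$ and prices $p$. Multiplying the scaled versions of \eqref{eq:pricedEF} and \eqref{eq:pricedPROP} by $\pi_i$ gives
\[
e_{ij}(L)\ge\pi_i(p_i-p_j)\qquad\text{and}\qquad r_i(L)\ge\frac{\pi_i}{n}\sum_{j\ne i}(p_i-p_j).
\]
The left side of \eqref{eq:separation} is therefore at least $\sum_{i\ne j}\pi_ic_{ij}(p_i-p_j)$. By stationarity, the coefficient of every $p_i$ in this sum is zero, a contradiction.
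\end{proof}

Next, we construct the counterpart of the first phase of \citet{HSVX21}. A \emph{state} is a possibly incomplete allocation $X$ together with prices $p\in\R^n_{\ge0}$. Its \emph{pool} is $P=M\setminus\bigcup_iX_i$, and the \emph{utility} of agent $i$ is $u_i=v_i(X_i)-p_i$. Agent $s$ is \emph{free} if $p_s=0$. The \emph{tight graph} has an edge $i\to j$ whenever $i\neq j$ and $u_i=v_i(X_j)-p_j$. Every agent is considered reachable from herself.

\begin{dfn}\label{dfn:stable}
A state is \emph{stable} if the following hold for all $i,j\in N$:
\begin{enumerate}
\item[(S1)] $u_i\ge v_i(X_j)-p_j$;
\item[(S2)] $u_i\ge0$, and $u_i\ge v_i(X_j\setminus\{g\})$ for every $g\in X_j$;
\item[(S3)] $u_i\ge v_i(P)$;
\item[(S4)] $i$ is reachable from a free agent in the tight graph.
\end{enumerate}
\end{dfn}

Condition (S2) replaces the requirement that envied agents hold one good. By (S1), the bundle of a free agent is worth at most $u_i$ to every agent $i$, and is therefore unenvied.

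We will repeatedly use the following operation. Let $s=i_0\to i_1\to\dots\to i_r=k$ be a simple path in the tight graph, where $s$ is free and $r\ge0$. Let $Y\subseteq X_s\cup P$ satisfy $q\coloneqq v_k(Y)-u_k\ge0$. To \emph{shift} along this path with $Y$, give each $i_\ell$ with $\ell<r$ the bundle $X_{i_{\ell+1}}$ at its current price, and give $k$ the bundle $Y$ at price $q$. No utility changes. The collection of priced bundles changes only in that $(X_s,0)$ is replaced by $(Y,q)$.

\begin{prop}\label{prop:stable}
Every instance has a stable state.
\end{prop}

\begin{proof}
Consider the states that satisfy (S1) and (S2). Empty bundles at price zero form one such state. There are finitely many allocations, and for each of them the feasible prices form a closed subset of $\prod_i[0,v_i(M)]$. Hence we can choose such a state that maximizes $\sum_iu_i$ and, subject to this, maximizes $\sum_ip_i$.

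To prove (S4), let $R$ be the set of agents reachable from free agents, and suppose that $R\ne N$. All agents outside $R$ have positive prices, and (S1) is strict whenever $i\in R$ and $j\notin R$. Lower every price outside $R$ by the same small $\delta>0$. This raises every utility outside $R$ by $\delta$ and preserves (S1) and (S2), contradicting the maximality of $\sum_iu_i$.

To prove (S3), suppose that it fails. Choose an inclusion-minimal $Y\subseteq P$ for which
\[
q\coloneqq\max_i\big(v_i(Y)-u_i\big)>0,
\]
and let $k$ attain the maximum. By (S4), we can shift with $Y$ along a path from a free agent to $k$. The new bundle satisfies $v_i(Y)-q\le u_i$ for all $i$, so (S1) still holds. By minimality, $v_i(Y\setminus\{g\})\le u_i$ for all $i$ and all $g\in Y$, so (S2) still holds. The utilities are unchanged and the total price has increased by $q$, a contradiction.
\end{proof}

\section{Approximate \EFX{} and Proportionality}

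It remains to allocate the pool. For proportionality, a deterministic choice suffices once prices are available.

\paragraph{Description of algorithm}
In Algorithm~\ref{alg:merge}, each agent considers merging the pool with the bundle of a free agent from whom she is reachable. The agent who would gain the most receives her merged bundle and pays her gain.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A stable state $(X,p)$ with pool $P$ and utilities $u$}
\KwOut{A complete allocation $A$ and prices $p'$}
For each $i$, fix a free agent $s(i)$ from whom $i$ is reachable, taking $s(i)=i$ if $i$ is free.\;
Let $k$ maximize $q_i\coloneqq v_i(X_{s(i)}\cup P)-u_i$.\;
Shift along a path from $s(k)$ to $k$ with $Y\coloneqq X_{s(k)}\cup P$.\;
\KwRet{the resulting allocation $A$ and prices $p'$}
\caption{Merging the pool with one unenvied bundle}
\label{alg:merge}
\end{algorithm}

\begin{lem}\label{lem:merge}
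The allocation returned by Algorithm~\ref{alg:merge} is complete and $\frac12$-\EFX{}. At prices $p'$, it is proportional and $\frac12$-\EF{}. If the input has exactly one free agent, then the allocation is \EF{} at prices $p'$.
\end{lem}

\begin{proof}
Free agents exist by (S4), and $q_i\ge0$ for each of them by monotonicity. Thus $q_k\ge0$ and the shift is well defined. The result is complete and satisfies
\[
v_i(A_i)\ge v_i(A_i)-p'_i=u_i\qquad\text{and}\qquad \sum_jp'_j=\sum_jp_j+q_k.
\]
By subadditivity, (S1), and (S3), every agent $i$ has $v_i(Y)\le v_i(X_{s(k)})+v_i(P)\le2u_i$. All other bundles satisfy (S2), so $A$ is $\frac12$-\EFX{}. All other bundles also satisfy (S1), so $A$ is $\frac12$-\EF{} at prices $p'$.

For proportionality, agent $i$ bounds $v_i(M)$ using her own free agent $s(i)$, who may differ from $s(k)$:
\[
v_i(M)\le v_i(X_{s(i)}\cup P)+\sum_{j\ne s(i)}v_i(X_j)\le(u_i+q_i)+\sum_{j\ne s(i)}(u_i+p_j)\le nu_i+\sum_jp'_j.
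\]
This is \eqref{eq:pricedPROP}. Finally, if there is only one free agent, then $v_i(Y)-u_i=q_i\le q_k$ for every $i$. Together with (S1), this gives \eqref{eq:pricedEF} with $\alpha=1$.
\end{proof}

\begin{thm}\label{thm:prop}
Every subadditive instance has a lottery that is ex-ante proportional, ex-ante $\frac12$-\EF{}, and ex-post $\frac12$-\EFX{}.
\end{thm}

\begin{proof}
Let $\cL$ be the simplex of lotteries over complete $\frac12$-\EFX{} allocations. In each scaled instance, apply Algorithm~\ref{alg:merge} to a stable state, which exists by Proposition~\ref{prop:stable}. By Lemma~\ref{lem:merge}, both hypotheses of Proposition~\ref{prop:reduction} hold with $\alpha=\frac12$.
\end{proof}

\section{Approximate \EFX{} and Envy-Freeness}

When there are several free agents, each way of merging the pool may create substantial envy. We therefore randomize the merge, treating the probability of receiving the pool as a divisible good.

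Fix a stable state $(X,p)$ with pool $P$. We refer to the bundles $X_1,\dots,X_n$ as \emph{slots}, since their owners may change. Let
\[
d_{ij}=v_i(X_j\cup P)-v_i(X_j).
\]
By monotonicity, subadditivity, and (S3),
\begin{equation}\label{eq:marginal}
0\le d_{ij}\le v_i(P)\le u_i.
\end{equation}
Each slot $j$ will carry a number $t_j$. If $t_j<0$, the slot has price $-t_j$. If $t_j\geq0$, it costs nothing and receives the pool with probability $t_j$. Accordingly, define
\[
U_i(j,\tau)=
\begin{cases}
v_i(X_j)+\tau&\text{if }\tau\le0,\\
v_i(X_j)+\tau\, d_{ij}&\text{if }\tau\ge0.
\end{cases}
\]
An \emph{equilibrium} is a bijection $\sigma$ from agents to slots and a vector $t\in\R^n$ such that
\[
U_i(\sigma(i),t_{\sigma(i)})\ge U_i(j,t_j)\qquad\text{for all }i,j.
\]
By (S1), the identity map and $t=-p$ form an equilibrium. The next proposition, proved in Appendix~\ref{app:shares}, says that we can raise $t$ until the pool is used up or some slot reaches a prescribed cap.

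\begin{prop}\label{prop:shares}
For every $c\in[0,1]$, there is an equilibrium $(\sigma,t)$ such that
\begin{enumerate}
\item[(i)] $-p_j\le t_j\le c$ for all $j$, and $\sum_jt_j^+\le1$;
\item[(ii)] $\sum_jt_j^+=1$, or $t_j=c$ for some $j$.
\end{enumerate}
\end{prop}

\paragraph{Description of algorithm}
An agent might choose a slot only for its chance of receiving the pool, and be left with very little when the pool goes elsewhere. Algorithm~\ref{alg:share} prevents this by capping the equilibrium shares at $1-2\beta$. The pool is worth at most $u_i$ to agent $i$, so a capped share cannot attract her unless the slot itself is valuable. At most $2\beta$ of the probability then remains unassigned, and the algorithm divides it between two unenvied slots.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A stable state $(X,p)$ with pool $P$ and at least two free agents $s\neq s'$}
\Parameters{$\beta\in[0,\frac12]$}
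\KwOut{A lottery and prices $p'$}
Take an equilibrium $(\sigma,t)$ from Proposition~\ref{prop:shares} with $c=1-2\beta$.\;
Let $\rho=1-\sum_jt_j^+$. Set $f_j=t_j^++\rho/2$ for $j\in\{s,s'\}$, and $f_j=t_j^+$ otherwise.\;
Draw a slot $J$ from the distribution $f$. Set $B_J=X_J\cup P$, and $B_j=X_j$ for $j\ne J$.\;
\KwRet{the distribution of $A=(B_{\sigma(1)},\dots,B_{\sigma(n)})$, and the prices $p'_i=t^-_{\sigma(i)}$}
\caption{Merging the pool with a random unenvied bundle}
\label{alg:share}
\end{algorithm}

\begin{lem}\label{lem:share}
The lottery returned by Algorithm~\ref{alg:share} is $\frac1{1+\beta}$-\EF{} at prices $p'$. Every outcome is $\frac12\big(1-t^+_{\sigma(i)}\big)$-\EFX{} for each agent $i$.
\end{lem}

\begin{proof}
Call slot $j$ \emph{open} if $t_j\ge0$. The slots $s$ and $s'$ are open because $t\ge-p$. Hence $f$ is a probability distribution supported on open slots. By Proposition~\ref{prop:shares}(ii), we have $\rho\le2\beta$, so
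\begin{equation}\label{eq:extra}
0\le f_j-t_j^+\le\beta\qquad\text{for all }j.
\end{equation}
Let $z_i=U_i(\sigma(i),t_{\sigma(i)})$. Since $U_i(i,\cdot)$ is nondecreasing,
\[
z_i\ge U_i(i,t_i)\ge U_i(i,-p_i)=u_i.
\]
In particular, $z_i\geq 0$, and \eqref{eq:marginal} gives $d_{ij}\le v_i(P)\le z_i$.

We first prove the ex-ante guarantee. For all $i$ and $j$,
\begin{equation}\label{eq:expect}
\E[v_i(B_j)]-t_j^-=v_i(X_j)+f_jd_{ij}-t_j^-=U_i(j,t_j)+(f_j-t_j^+)\,d_{ij}.
\end{equation}
Taking $j=\sigma(i)$ shows that $\E[v_i(A_i)]-p'_i\ge z_i$. If $j$ is open, then $t_j^-=0$, and \eqref{eq:extra} and \eqref{eq:expect} give $\E[v_i(B_j)]\le(1+\beta)z_i$. If $j$ is not open, then $f_j=0$ and $\E[v_i(B_j)]-t_j^-\le z_i$. In both cases,
\[
\frac1{1+\beta}\,\E[v_i(B_j)]-t_j^-\le z_i\le\E[v_i(A_i)]-p'_i,
\]
which proves \eqref{eq:pricedEF}.

We now prove the ex-post guarantee. Fix an outcome and an agent $i$. For $j\ne J$ and $g\in B_j$, condition (S2) gives $v_i(B_j\setminus\{g\})\le u_i\le z_i$. Since $J$ is open, $v_i(X_J)\le U_i(J,t_J)\le z_i$, and therefore
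\[
v_i(B_J)\le v_i(X_J)+v_i(P)\le2z_i.
\]
Thus every bundle, after the removal of any one of its goods, is worth at most $2z_i$ to agent $i$.

It remains to bound her own value from below. Write $j=\sigma(i)$. If $t_j<0$, then $v_i(X_j)=z_i-t_j\ge z_i$. If $t_j\ge0$, then
\[
v_i(X_j)=z_i-t_jd_{ij}\ge(1-t_j)z_i.
\]
In either case $v_i(A_i)\ge v_i(X_j)\ge(1-t_j^+)z_i$, and the claim follows.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
For every $\beta\in(0,\frac12]$, every subadditive instance has a lottery that is ex-ante $\frac1{1+\beta}$-\EF{} and ex-post $\beta$-\EFX{}.
\end{thm}

\begin{proof}
Let $\cL$ be the simplex of lotteries over complete $\beta$-\EFX{} allocations. Fix a scaled instance and a stable state of it. If there is exactly one free agent, Lemma~\ref{lem:merge} gives a member of $\cL$ that is \EF{}, and hence $\frac1{1+\beta}$-\EF{}, at some prices.

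Otherwise, run Algorithm~\ref{alg:share} with parameter $\beta$. Since $t_j^+\le1-2\beta$ for all $j$, Lemma~\ref{lem:share} shows that its output belongs to $\cL$ and is $\frac1{1+\beta}$-\EF{} at the returned prices. Proposition~\ref{prop:reduction} completes the proof.
\end{proof}

Removing the cap makes the ex-ante guarantee exact. The ex-post loss is then confined to one agent, because at most one slot can receive the pool with probability above one half.

\begin{thm}\label{thm:exact}
Every subadditive instance has an ex-ante \EF{} lottery such that
\begin{enumerate}
\item[(a)] every outcome is $\frac14$-\EFX{} for at least $n-1$ agents;
\item[(b)] for every $\gamma\in(0,\frac14]$, the outcome is $\gamma$-\EFX{} with probability at least $1-2\gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cL$ be the set of lotteries satisfying (a) and (b). It is the intersection of a simplex with closed half-spaces, so it is compact and convex. It is also unaffected by scaling. Fix a scaled instance and a stable state. The case of one free agent is again covered by Lemma~\ref{lem:merge}.

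Otherwise, run Algorithm~\ref{alg:share} with $\beta=0$, so that $f_j=t_j^+$ for all $j$. By Lemma~\ref{lem:share}, the output is \EF{} at the returned prices. We check that it belongs to $\cL$.

In the notation of that lemma's proof, the agent $i$ with $\sigma(i)=J$ has
\[
v_i(A_i)=v_i(X_J)+d_{iJ}\ge U_i(J,t_J)=z_i,
\]
so the outcome is $\frac12$-\EFX{} for her. Now fix $\gamma\le\frac14$. By this observation and Lemma~\ref{lem:share}, the outcome can fail to be $\gamma$-\EFX{} for the holder of slot $j$ only if $t_j>1-2\gamma\geq\frac12$ and $J\ne j$. At most one slot has $t_j>\frac12$, which proves (a). If a slot has $t_j>1-2\gamma$, then $\Pr[J\ne j]=1-t_j<2\gamma$, which proves (b). Proposition~\ref{prop:reduction} with $\alpha=1$ completes the proof.
\end{proof}

The following example shows that the exceptional agent cannot be eliminated by a sharper analysis of Algorithm~\ref{alg:share}.

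\begin{example}[\textbf{The cap is needed}]\label{eg:cap}
Let $0<\eta<\frac12$, and consider two agents and three goods $a,b,c$. Agent $1$ is additive, with values $1$, $2\eta$, and $1-\eta$, respectively. Agent $2$ has
\[
v_2(S)=(1-\eta/4)\cdot\mathbf 1[a\in S]+\mathbf 1\big[S\cap\{b,c\}\ne\emptyset\big].
\]
The state $X_1=\{a\}$, $X_2=\{b\}$ with zero prices is stable. With $\beta=0$, the algorithm chooses $t_1,t_2\ge0$ with $t_1+t_2=1$.

Agent $1$ weakly prefers the first slot only if $t_1\ge\eta/(2-2\eta)$. Agent $2$ weakly prefers the second only if $t_1\le\eta/4$. These conditions are incompatible, so the agents must exchange slots, and then $t_1\ge\eta/4$. With positive probability, agent $1$ receives $\{b\}$ while agent $2$ receives $\{a,c\}$. This outcome is not $\gamma$-\EFX{} for any $\gamma>2\eta$.

The obstacle belongs to the algorithm. In this instance, assigning $\{a\}$ and $\{b,c\}$ by a fair coin is ex-ante \EF{} and ex-post $(1-\eta/4)$-\EFX{}.
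\end{example}

\section{Concluding Remarks}

A constant approximation of \EFX{} requires no loss in ex-ante proportionality and only an arbitrarily small loss in ex-ante envy-freeness, for all subadditive valuations. Both conclusions come from keeping envied bundles minimal and choosing carefully which unenvied bundle receives the leftover goods.

The main remaining question is whether exact ex-ante envy-freeness is compatible with ex-post $\beta$-\EFX{} for an absolute constant $\beta>0$. Theorem~\ref{thm:exact} confines the difficulty to one agent in an event of small probability, and Example~\ref{eg:cap} shows that removing it needs a different treatment of the pool. It would also be useful to compute our lotteries in polynomial time, and to determine whether an ex-ante factor above $\frac12$ can be combined with both approximate \EFX{} and exact \EF{}1.

\clearpage
\appendix
\begin{center}
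\Large{Appendix}
\end{center}

\section{Proof of Proposition~\ref{prop:shares}}\label{app:shares}

We must find an equilibrium $(\sigma,t)$ with $-p_j\le t_j\le c$ for all $j$ and $\sum_jt_j^+\le1$, in which either $\sum_jt_j^+=1$ or some $t_j$ equals $c$. The proof uses only (S1) and the nonnegativity of the $p_j$ and $d_{ij}$, so we treat the $d_{ij}$ as arbitrary nonnegative numbers.

\begin{proof}
Suppose first that all $d_{ij}$ are positive. The identity map and $t=-p$ form an equilibrium satisfying (i). For each of the finitely many bijections $\sigma$, the vectors $t$ that form such an equilibrium with $\sigma$ make up a compact set. We can therefore choose an equilibrium $(\sigma,t)$ satisfying (i) that maximizes $\sum_jt_j$. Suppose that (ii) fails, so that $\sum_jt_j^+<1$ and $t_j<c$ for all $j$.

Let $z_i=U_i(\sigma(i),t_{\sigma(i)})$, and let $H$ be the bipartite graph of pairs $(i,j)$ with $U_i(j,t_j)=z_i$. It contains the perfect matching $\sigma$. The right derivative of $U_i(j,\cdot)$ at $t_j$ is
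\[
\kappa_{ij}=\begin{cases}1&\text{if }t_j<0,\\ d_{ij}&\text{if }t_j\ge0,\end{cases}
\]
which is positive. Let $\sigma'$ be a perfect matching of $H$ that maximizes $\sum_i\log\kappa_{i\sigma'(i)}$. By linear programming duality for the assignment problem, there are real numbers $a_i$ and $b_j$ with
\[
a_i+b_j\ge\log\kappa_{ij}\qquad\text{for all }(i,j)\in H,
\]
and with equality when $j=\sigma'(i)$.

Set $t'_j=t_j+\theta e^{-b_j}$. For all sufficiently small $\theta>0$, the vector $t'$ satisfies (i), and
\[
U_i(j,t'_j)=U_i(j,t_j)+\theta\,\kappa_{ij}e^{-b_j}\qquad\text{for all }i,j.
\]
If $(i,j)\in H$, the right side is at most $z_i+\theta e^{a_i}$, with equality when $j=\sigma'(i)$. If $(i,j)\notin H$, it is less than $z_i$ for sufficiently small $\theta$. Thus $(\sigma',t')$ is an equilibrium satisfying (i) with $\sum_jt'_j>\sum_jt_j$, a contradiction.

In general, apply this argument with $d_{ij}+1/\ell$ in place of $d_{ij}$, for $\ell=1,2,\dots$. The resulting vectors $t$ lie in a fixed compact set, so along some subsequence the bijection is constant and the vectors converge. The equilibrium inequalities and conditions (i) and (ii) are all preserved in the limit, which gives the required equilibrium.
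\end{proof}

\end{document}
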